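\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bdelta}{{\boldsymbol{\delta}}}
\newcommand{\bomega}{{\boldsymbol{\omega}}}

\title{A short proof of the degree formula for Kalman varieties of tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

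\begin{document}

\begin{abstract}
Shahidi, Sodomaco and Ventura found the codimension and the degree of the variety of partially symmetric tensors with a singular vector tuple on a given product of subvarieties. We derive their theorem from one interpolation formula and the class of the diagonal of projective space, without Chern classes and without stratifying the isotropic locus. The proof also shows that the variety is irreducible, which they left open. A brief computation gives the generating function of the degrees for all codimensions.
\end{abstract}

\maketitle

\section{Introduction}

A partially symmetric tensor $T\in S^{\bomega}V=S^{\omega_1}V_1\otimes\cdots\otimes S^{\omega_k}V_k$ can be read as a polynomial in $k$ vector variables. Its singular vector $k$-tuples are the points at which each partial gradient is proportional to the corresponding variable; see \S\ref{sec: kalman}. The tensors with such a tuple on a given product $Z$ of projective varieties form the \emph{generalized Kalman variety} $\kappa_{\nn,\bomega}(Z)\subset\PP(S^\bomega V)$, where $n_i=\dim V_i$.

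Varieties of this kind go back to Ottaviani and Sturmfels \cite{OSt}, who treated square matrices with an eigenvector in a linear subspace. Ottaviani and Shahidi \cite{OSh} passed to tensors, using the vector bundle with which Friedland and Ottaviani \cite{FO} had counted singular vector tuples. The general result is due to Shahidi, Sodomaco and Ventura \cite[Theorem 1]{SSV}. Our aim is to give a simpler proof of it, in the following form.

\begin{Theorem}\label{thm: main}
Let $Z=Z_1\times\cdots\times Z_k$, where $Z_i\subset\PP(V_i)$ is an irreducible closed subvariety of codimension $\delta_i$ that does not lie in the isotropic quadric $Q_i$. Put $\delta=\delta_1+\cdots+\delta_k$, and write $d(\nn,\bdelta,\bomega)$ for the coefficient of $h^\delta\prod_i t_i^{n_i-\delta_i-1}$ in
\begin{equation}\label{eq: polynomial}
\prod_{i=1}^k\frac{(\widehat{t_i}+h)^{n_i}-t_i^{n_i}}{(\widehat{t_i}+h)-t_i}\,,\qquad \widehat{t_i}\coloneqq\Big(\sum_{j=1}^k\omega_jt_j\Big)-t_i\,.
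\end{equation}
Then $\kappa_{\nn,\bomega}(Z)$ is irreducible, hence connected, and has codimension $\delta$. If $\delta\ge1$, then
\[
\deg\kappa_{\nn,\bomega}(Z)=d(\nn,\bdelta,\bomega)\prod_{i=1}^k\deg Z_i\,.
\]
If $\delta=0$, the right-hand side is the number of singular vector $k$-tuples of a general tensor.
\end{Theorem}

The statement in \cite{SSV} asserts connectedness, and irreducibility is left open in \cite[Remark 20]{SSV}. That statement does not single out the case $\delta=0$. In this case the Kalman variety is the whole space, so the formula has to be read as above, and it becomes \cite[Theorem 12]{FO}.

The only earlier proof known to us is the original one. It finds the dimension of every fiber of an incidence variety by induction on $k$, and compares $2^k$ strata indexed by the isotropic entries of a tuple. It then rules out extra components by Krull's theorem, and ends with the Chern class computation of \cite{OSh}. We keep the incidence variety and replace the rest by two observations.
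\begin{itemize}
\item An isotropic singular vector tuple can be perturbed into a non-isotropic one, because a nonconstant function is an open map (Proposition \ref{prop: irreducible}). Isotropic tuples then need no further attention.
\item The $i$-th factor of \eqref{eq: polynomial} is the class of the diagonal of $\PP(V_i)\times\PP(V_i)$, pulled back along $(T,x)\mapsto(x_i,\nabla_iT(x))$ (Proposition \ref{prop: class}).
\end{itemize}
These two steps reach the intersection number at which the proof in \cite{SSV} stops. To identify that number with the degree, one must also know that the incidence variety maps birationally onto the Kalman variety. This is used without proof in \cite{OSh,SSV}, and we supply it in Proposition \ref{prop: birational}.

Several ingredients are borrowed. The use of an incidence variety comes from \cite{OSt,OSh,SSV}. Lemma \ref{lem: interpolation} is an explicit, partially symmetric version of \cite[Lemma 8]{FO}. Intersecting with the diagonal is the classical way to count fixed points \cite[\S2.1]{EH}, and it is well known that the number of eigenvectors of a tensor follows from the fixed point count of \cite{FS}. For eigenvectors of square matrices, irreducibility and birationality were proved by Salizzoni, Sodomaco and Weigert \cite[Proposition 2.3]{SSW}.

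We also record a generating function, which plays no role in the proof of Theorem \ref{thm: main}. It was obtained from MacMahon's Master Theorem in \cite[Proposition 1]{EZ} for $\delta=0$ and $\bomega=(1,\ldots,1)$, and in \cite[Theorem 2]{SSV} for $\bdelta=(\delta,0,\ldots,0)$. In \S\ref{sec: generating} we get it for every $\bdelta$ by summing a geometric series.

\begin{Theorem}\label{thm: generating}
Fix $\bdelta\in\NN^k$ and set $\xi_i=u_i/(1+u_i)$. With the convention that $d(\nn,\bdelta,\bomega)=0$ if $n_i\le\delta_i$ for some $i$, we have
\[
\sum_{\nn\in\NN^k}d(\nn,\bdelta,\bomega)\,u_1^{n_1}\cdots u_k^{n_k}=\Big(1-\sum_{j=1}^k\omega_j\xi_j\Big)^{-\delta-1}\prod_{i=1}^k\frac{\xi_i^{\delta_i+1}}{1-u_i}\,.
\]
\end{Theorem}

\section{Kalman varieties and their degrees}\label{sec: kalman}

\begin{notation}
The integers $n_i$ and $\omega_i$ are positive. Choosing orthonormal bases, we take $V_i=\CC^{n_i}$ with the bilinear form $v\cdot w=\sum_jv_jw_j$, so that $Q_i=\{v\cdot v=0\}$. We identify $S\coloneqq S^\bomega V$ with the space of polynomials $T(z_1,\ldots,z_k)$ that are homogeneous of degree $\omega_i$ in $z_i\in V_i$, and we write $\nabla_iT$ for the gradient in $z_i$. Set
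\[
\PP=\prod_{i=1}^k\PP(V_i)\,,\qquad N=\dim\PP=\sum_{i=1}^k(n_i-1)\,,\qquad D=\dim\PP(S)\,.
\]
A tuple $x=(x_1,\ldots,x_k)$ of nonzero vectors and its class in $\PP$ are denoted by the same letter, and likewise for tensors. We call $x$ \emph{non-isotropic} if $x_i\cdot x_i\neq0$ for all $i$. Throughout, $Z$ is as in Theorem \ref{thm: main}, so its non-isotropic points form a dense open subset $Z^\circ$, of dimension $N-\delta$.
\end{notation}

\begin{Definition}
A point $x\in\PP$ is a \emph{singular vector $k$-tuple} of $T$ if $T$ belongs to the linear space
\[
L_x\coloneqq\{T\in S\mid\nabla_iT(x)\in\CC x_i\text{ for all }i\}\,.
\]
Consider the closed set $\Sigma\coloneqq\{(T,x)\in\PP(S)\times Z\mid T\in L_x\}$, its open subset $\Sigma^\circ$ lying over $Z^\circ$, and the projection $\alpha\colon\Sigma\to\PP(S)$. The \emph{generalized Kalman variety} is $\kappa_{\nn,\bomega}(Z)\coloneqq\alpha(\Sigma)$.
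\end{Definition}

The value and the gradients of a tensor are tied by Euler's identity $x_i\cdot\nabla_iT(x)=\omega_iT(x)$. The next lemma says that there is no other constraint.

\begin{Lemma}\label{lem: interpolation}
Let $x\in\PP$, and choose $\ell_i\in V_i$ with $\ell_i\cdot x_i=1$. Suppose that $\sigma\in\CC$ and $g_i\in V_i$ satisfy $x_i\cdot g_i=\omega_i\sigma$ for all $i$. Then
\begin{equation}\label{eq: interpolation}
P(z)\coloneqq\prod_{j=1}^k(\ell_j\cdot z_j)^{\omega_j}\left[\sigma+\sum_{i=1}^k\Big(\frac{g_i\cdot z_i}{\ell_i\cdot z_i}-\omega_i\sigma\Big)\right]\in S
\end{equation}
satisfies $P(x)=\sigma$ and $\nabla_iP(x)=g_i$ for all $i$. In particular:
\begin{enumerate}
\item[$(i)$] For each $i$, the linear map $S\to V_i$, $T\mapsto\nabla_iT(x)$, is onto.
\item[$(ii)$] If $x$ is non-isotropic, the tensors \eqref{eq: interpolation} with $\sigma=0$ form an $N$-dimensional complement of $L_x$ in $S$.
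\end{enumerate}
\end{Lemma}

\begin{proof}
At $x$, the product has value $1$ and $i$-th gradient $\omega_i\ell_i$, while the bracket has value $\sigma$ and $i$-th gradient $g_i-\omega_i\sigma\ell_i$. The Leibniz rule gives the first claim. For $(i)$, given $g_i$, take $\sigma=x_i\cdot g_i/\omega_i$ and $g_j=\omega_j\sigma\ell_j$ for $j\neq i$. For $(ii)$, note that when $\sigma=0$ each $g_i$ ranges freely over $x_i^\perp$, and that $V_i=\CC x_i\oplus x_i^\perp$.
\end{proof}

\begin{Proposition}\label{prop: irreducible}
The variety $\Sigma$ is irreducible of dimension $D-\delta$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem: interpolation}$(ii)$, $\Sigma^\circ$ is a $\PP^{D-N}$-bundle over $Z^\circ$, so it is irreducible of dimension $D-\delta$. We show that every $(T,x)\in\Sigma$ is a limit of points of $\Sigma^\circ$.

Write $\nabla_iT(x)=\omega_i\lambda_ix_i$. Euler's identity gives $\lambda_i(x_i\cdot x_i)=T(x)$. Let $\widehat{Z}_i$ be the affine cone over $Z_i$. Since $Z_i\not\subset Q_i$, the function $(\lambda,v)\mapsto\lambda(v\cdot v)$ is nonconstant on the irreducible variety $\CC\times\widehat{Z}_i$. It is therefore open in the Euclidean topology, by the open mapping theorem. So, for a sequence of \emph{nonzero} numbers $\sigma'\to T(x)$, we can choose $(\lambda_i',x_i')\to(\lambda_i,x_i)$ in $\CC\times\widehat{Z}_i$ with
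\[
\lambda_i'(x_i'\cdot x_i')=\sigma'\quad\text{for all }i\,.
\]
In particular $x'\in Z^\circ$. The data
\[
\sigma=\sigma'-T(x')\,,\qquad g_i=\omega_i\lambda_i'x_i'-\nabla_iT(x')
\]
tend to zero, and by Euler's identity they satisfy the hypothesis of Lemma \ref{lem: interpolation} at $x'$. Let $P$ be the resulting tensor, with the vectors $\ell_i$ kept bounded. Then $T+P\in L_{x'}$ and $(T+P,x')\to(T,x)$.
\end{proof}

The Chow ring of $\PP(S)\times\PP$ is $\mathbb{Z}[h,t_1,\ldots,t_k]/(h^{D+1},t_1^{n_1},\ldots,t_k^{n_k})$, where $h$ and $t_i$ are the hyperplane classes of the factors. We use three textbook facts.
\begin{enumerate}
\item[(a)] The diagonal of $\PP^{n-1}\times\PP^{n-1}$ has class $\sum_{j=0}^{n-1}a^{n-1-j}b^j$, where $a,b$ are the two hyperplane classes \cite[\S2.1]{EH}.
\item[(b)] Removing a closed subset of codimension greater than $c$ from a variety does not change its Chow group in codimension $c$ \cite[Proposition 1.8]{Ful}.
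\item[(c)] If subvarieties of a smooth variety have irreducible intersection, and they are smooth and transverse at some point of it, then the class of the intersection is the product of their classes \cite[\S8.2]{Ful}.
\end{enumerate}

\begin{Proposition}\label{prop: class}
The class $[\Sigma]$ is the product of \eqref{eq: polynomial} and $\prod_{i=1}^k(\deg Z_i)\,t_i^{\delta_i}$.
\end{Proposition}

\begin{proof}
Define $\Sigma_i\subset\PP(S)\times\PP$ by the single condition $\nabla_iT(x)\in\CC x_i$, and consider the rational map
\[
\varphi_i\colon\PP(S)\times\PP\dashrightarrow\PP(V_i)\times\PP(V_i)\,,\qquad(T,x)\mapsto(x_i,\nabla_iT(x))\,.
\]
By Lemma \ref{lem: interpolation}$(i)$, $\Sigma_i$ is a bundle of linear spaces of codimension $n_i-1$ over $\PP$, and $\varphi_i$ is a submersion away from the locus $\nabla_iT(x)=0$. This locus is empty or has codimension $n_i$, so by (b) we may remove it when computing $[\Sigma_i]$. What remains of $\Sigma_i$ is the preimage of the diagonal. The entries of $\nabla_iT(x)$ have degree $1$ in $T$, degree $\omega_i-1$ in $x_i$, and degree $\omega_j$ in each other $x_j$. Hence the two hyperplane classes pull back to $t_i$ and $\widehat{t_i}+h$, and (a) gives
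\begin{equation}\label{eq: factor}
[\Sigma_i]=\sum_{j=0}^{n_i-1}t_i^{n_i-1-j}(\widehat{t_i}+h)^j\,,
\end{equation}
which is the $i$-th factor of \eqref{eq: polynomial}.

Now $\Sigma=\Sigma_1\cap\cdots\cap\Sigma_k\cap(\PP(S)\times Z)$, and the last variety has class $\prod_i(\deg Z_i)\,t_i^{\delta_i}$. By (c) and Proposition \ref{prop: irreducible}, it suffices to check transversality at a point $(T,x)\in\Sigma^\circ$ with $x$ smooth on $Z$. The fibers of the $\Sigma_i$ over $x$ are linear spaces whose codimensions add up to $N$, the codimension of their intersection $\PP(L_x)$. So the conormal spaces of the $\Sigma_i$ are independent even after restriction to $\PP(S)\times\{x\}$, where the conormal space of $\PP(S)\times Z$ restricts to zero. Thus all $k+1$ conormal spaces are independent.
\end{proof}

It remains to see that a general tensor of the Kalman variety is counted only once.

\begin{Proposition}\label{prop: birational}
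If $\delta\ge1$, then $\alpha\colon\Sigma\to\kappa_{\nn,\bomega}(Z)$ is birational.
\end{Proposition}

\begin{proof}
Fix $x\in Z^\circ$. We claim that a general $T\in L_x$ lies in no $L_y$ with $y\in Z^\circ\setminus\{x\}$. This suffices. Indeed, the pairs $(T,x)\in\Sigma^\circ$ that admit such a $y$ form a constructible set. By the claim it is dense in no fiber over $Z^\circ$, so it is not dense in $\Sigma$. Thus $\alpha$ is injective on a dense open set, hence birational.

To prove the claim, we may restrict to those $y$ that differ from $x$ exactly in the factors indexed by a fixed nonempty set $I$. Put $m=\sum_{i\in I}\omega_i$. Scale the vectors so that $x_i\cdot x_i=y_i\cdot y_i=1$ for all $i$, and $y_i=x_i$ for $i\notin I$. For $T\in L_x\cap L_y$, Euler's identity gives
\begin{equation}\label{eq: normalized}
\nabla_iT(x)=\omega_iT(x)\,x_i\,,\qquad\nabla_iT(y)=\omega_iT(y)\,y_i\,.
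\end{equation}
Apply Lemma \ref{lem: interpolation}$(ii)$ at $y$, choosing $\ell_i\cdot x_i=0$ for $i\in I$. It gives a complement $C$ of $L_y$, consisting of the tensors
\begin{equation}\label{eq: complement}
\sum_{i=1}^k(g_i\cdot z_i)(\ell_i\cdot z_i)^{\omega_i-1}\prod_{j\neq i}(\ell_j\cdot z_j)^{\omega_j}\,,\qquad g_i\in y_i^\perp\,.
\end{equation}
A summand with two linear factors vanishing at $x$ has zero gradients at $x$, so it lies in $L_x$. Note also that $T_0\coloneqq\prod_i(x_i\cdot z_i)^{\omega_i}$ lies in $L_x$.

\smallskip
\noindent\emph{Case $m\ge3$.} Each summand of \eqref{eq: complement} has at least $m-1\ge2$ factors vanishing at $x$. So $C\subset L_x$, and $L_x\cap L_y$ has codimension $N$ in $L_x$. Since $y$ varies in dimension at most $N-\delta<N$, these subspaces miss a general $T\in L_x$.

\smallskip
\noindent\emph{Case $m=2$.} The tensor \eqref{eq: complement} lies in $L_x$ as soon as $g_i\cdot x_i=0$ for $i\in I$. So $L_x\cap L_y$ has codimension at least $N-|I|$ in $L_x$. This rules out the tuples $y$ with $x_i\cdot y_i=0$ for all $i\in I$. Indeed, they vary in dimension at most $N-\delta-|I|$, because the irreducible variety $Z_i$ contains the point $x_i\notin x_i^\perp$.

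No other $y$ can occur for general $T$. To see this, set $z_j=x_j$ for $j\notin I$. Then $T$ becomes a quadratic form in $z_I=(z_i)_{i\in I}$; let $A$ be its Hessian matrix. The $\omega_i$ with $i\in I$ are equal, so by \eqref{eq: normalized} both $x_I$ and $y_I$ are eigenvectors of $A$. For $T=T_0$, the nonzero eigenvalues of $A$ are $2$ (if $|I|=1$) or $\pm1$ (if $|I|=2$), and they are simple. So the eigenspace containing $x_I$ is a line for $T_0$, hence also for general $T\in L_x$. Then $y_I$ has a different eigenvalue, and the symmetry of $A$ gives $\sum_{i\in I}x_i\cdot y_i=0$. The sign of each $y_i$ with $i\in I$ was arbitrary, so every term of this sum vanishes.

\smallskip
\noindent\emph{Case $m=1$.} Here $I=\{i\}$ and $T$ is linear in $z_i$, so $\nabla_iT(x)=\nabla_iT(y)$. As $x_i$ and $y_i$ are independent, \eqref{eq: normalized} forces $T(x)=0$. This fails for $T_0$, hence for general $T\in L_x$.
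\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: irreducible}, $\kappa_{\nn,\bomega}(Z)=\alpha(\Sigma)$ is closed and irreducible. The class of a point of $\PP(S)\times\PP$ is $h^D\prod_it_i^{n_i-1}$, so Proposition \ref{prop: class} gives
\[
\deg\big(h^{D-\delta}\cdot[\Sigma]\big)=d(\nn,\bdelta,\bomega)\prod_{i=1}^k\deg Z_i\,.
\]
This number is positive, since \eqref{eq: factor} has nonnegative coefficients and contains the monomial $h^{\delta_i}t_i^{n_i-1-\delta_i}$. By the projection formula, $\alpha(\Sigma)$ has dimension $D-\delta$, and the number equals $\deg\kappa_{\nn,\bomega}(Z)$ times the cardinality of a general fiber of $\Sigma\to\alpha(\Sigma)$. If $\delta\ge1$, that cardinality is $1$ by Proposition \ref{prop: birational}. If $\delta=0$, then $\kappa_{\nn,\bomega}(Z)=\PP(S)$ has degree $1$, and the fiber consists of all singular vector $k$-tuples of a general tensor.
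\end{proof}

\begin{Remark}
Proposition \ref{prop: birational} is not a formality, as it can fail for reducible $Z$. Take $k=1$ and $n_1=\omega_1=2$, and let $Z$ consist of the two coordinate points of $\PP^1$. The Kalman variety is then the line of diagonal matrices. It is covered twice by $\Sigma$, and the formula returns $2$.
\end{Remark}

\section{The generating function}\label{sec: generating}

\begin{proof}[Proof of Theorem \ref{thm: generating}]
Put $s=h+\sum_j\omega_jt_j$, so that $\widehat{t_i}+h=s-t_i$. Dividing \eqref{eq: factor} by $t_i^{n_i-1}$, we see that $d(\nn,\bdelta,\bomega)$ is the coefficient of $M\coloneqq h^\delta\prod_it_i^{-\delta_i}$ in $\prod_i\sum_{j=0}^{n_i-1}(s/t_i-1)^j$. As power series in $u_i$,
\[
\sum_{n\ge1}u_i^n\sum_{j=0}^{n-1}\Big(\frac{s}{t_i}-1\Big)^j=\frac{u_i}{(1-u_i)(1+u_i-u_is/t_i)}=\frac{1}{1-u_i}\sum_{p\ge0}\xi_i^{p+1}\Big(\frac{s}{t_i}\Big)^p.
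\]
The monomial $M$ occurs in $\prod_i(s/t_i)^{p_i}$ only if $p_i=\delta_i+r_i$ with all $r_i\ge0$, and its coefficient is then given by the multinomial theorem. So the generating function equals
\[
\prod_{i=1}^k\frac{\xi_i^{\delta_i+1}}{1-u_i}\cdot\sum_{r_1,\ldots,r_k\ge0}\frac{(\delta+r_1+\cdots+r_k)!}{\delta!\,r_1!\cdots r_k!}\prod_{j=1}^k(\omega_j\xi_j)^{r_j}\,.
\]
The last sum is $\sum_{r\ge0}\binom{\delta+r}{r}\big(\sum_j\omega_j\xi_j\big)^r=\big(1-\sum_j\omega_j\xi_j\big)^{-\delta-1}$.
\end{proof}

\begin{Remark}
Take $\bdelta=(\delta,0,\ldots,0)$, multiply by $y^\delta$ and sum over $\delta$. The result is $H^{-1}\prod_iu_i/(1-u_i)$ with $H=\big(1-y\xi_1-\sum_j\omega_j\xi_j\big)\prod_i(1+u_i)$, which is \cite[Theorem 2]{SSV}.
\end{Remark}

\begin{Example}
For $\bomega=(1,1)$ and $\bdelta=(2,1)$, the generating function is
\[
\frac{u_1^3u_2^2(1+u_1)(1+u_2)^2}{(1-u_1)(1-u_2)(1-u_1u_2)^4}\,.
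\]
The coefficient of $u_1^4u_2^4$ is $20$. So the $4\times4$ matrices with a singular vector pair on the product of a general twisted cubic and a general quadric surface form an irreducible variety of codimension $3$ and degree $20\cdot3\cdot2=120$. This agrees with the computer calculation in \cite[Example 22]{SSV}.
\end{Example}

\end{document}
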